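# Baryogenesis from CP violating scatterings alone — the neutron portal with one Majorana fermion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the neutron portal with two Majorana fermions, CP violating scatterings often generate more baryon asymmetry than decays. Unitarity has been taken to imply that the second fermion is indispensable. We show that one is enough. Its decays conserve CP at leading order and the source of $B-L$ vanishes, but its scatterings create a quark flavour asymmetry which washout converts into $B-L$. We derive the Boltzmann equations, including the fermion's helicity and finite light quark Yukawa rates, and determine the sign of the final asymmetry. An analytic lower bound shows that the observed asymmetry can be obtained from thermal initial conditions for masses from 6 PeV to about 100 PeV.

## 1 Introduction

The measured baryon-to-entropy ratio is [1]

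$$Y_B\simeq0.87\times10^{-10}.\tag{1.1}$$

An economical way to generate it is to couple Majorana fermions $X$ to three quarks. Cheung and Ishiwata studied CP violating decays in this neutron portal [2]. Baldes, Bell, Millar, Petraki and Volkas added CP violating scatterings and found numerically that they dominate in much of the parameter space [3].

Both analyses use two fermions. Ref. [3] showed that with one fermion the baryon number source from scatterings vanishes for any quark flavour structure, and concluded that no asymmetry can be generated. The minimal effective theory of ref. [4] also contains two fermions, because of the Nanopoulos–Weinberg theorem [5] and its counterpart for scatterings. So do the later models of ref. [6].

The argument of ref. [3] gives the same chemical potential to all generations. This fails when the up and down Yukawa interactions are slow. We take the Lagrangian of ref. [3], remove one fermion and keep two up-type flavours. We obtain two results.

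1. If the CP invariant of the couplings is nonzero, and more than 17.1% of $X$ decays contain an up quark or antiquark, the final asymmetry is nonzero and has a definite sign.
2. For the couplings of eq. (4.13), with CP phase $\phi$,

$$|Y_B|\ \ge\ 1.12\times10^{-10}\,|\sin\phi|\left(\frac{M}{10\ {\rm PeV}}\right)^{1/2},\qquad 5\ {\rm PeV}\le M\lesssim100\ {\rm PeV},\tag{1.2}$$

where $M$ is the mass of $X$. Scatterings supply all of this asymmetry. Both results are derived analytically from the Boltzmann equations, under the approximations listed in section 2.

The conversion of flavour asymmetries by washout is known from purely flavoured leptogenesis [7] and wash-in leptogenesis [8]. The latter identifies the slowly violated quark charges used here (see also ref. [9]). The closest mechanism is that of Blažek, Heeck, Heisig, Maták and Zaujec [10], who obtain Dirac leptogenesis by wash-in from scatterings among three channels. Their calculation starts with no right-handed neutrinos, at a reheating temperature above $3\times10^{13}$ GeV, and they note that the mechanism should extend to lower temperatures. Here the same idea operates during the thermal freeze-out of a single massive particle.

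Section 2 sets up the notation and section 3 gives the model and its rates. Section 4 derives the Boltzmann equations and proves the two results. Sections 5 and 6 cover constraints and UV completions.

## 2 Notation

We write $z=M/T$, denote $d/dz$ by a prime and abbreviate the Bessel functions $K_n(z)$ as $K_n$. Densities divided by the entropy density $s$ are denoted $Y$. With $g_*=106.75$,

$$H=\frac{H_M}{z^2},\quad H_M=1.406\times10^{-18}\frac{M^2}{\rm GeV},\quad Y_X^{\rm eq}=Y_0z^2K_2,\quad Y_0=\frac{45}{2\pi^4g_*}.\tag{2.1}$$

The equilibrium rate density of a reaction is $W(\alpha\to\beta)$. Unitarity and CPT give [11]

$$\sum_\beta W(\alpha\to\beta)=\sum_\beta W(\beta\to\alpha)=\sum_\beta W(\bar\alpha\to\bar\beta).\tag{2.2}$$

As in ref. [3], we work at leading order in the couplings and use Maxwell–Boltzmann statistics in the collision terms. We assume kinetic equilibrium for the Standard Model (SM) particles and for the helicity-summed distribution of $X$. The helicity asymmetry of $X$ relaxes quickly and is set to its stationary value at each momentum.

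We linearise in the chemical potentials and in $\delta=Y_X/Y_X^{\rm eq}-1$, whose size is bounded in section 4.1. The evolution starts at any $z_i\le2$, with $\delta=0$ and no asymmetries.

## 3 Neutron portal

### 3.1 Lagrangian

With $i,j\in\{u,c\}$ and $O_i=\overline{X_L}u_{Ri}$, the interactions are

$$\Delta\mathcal L=\Big[\kappa_i\,\epsilon^{\alpha\beta\gamma}O_{i\alpha}\,\overline{(s_{R\beta})^c}\,b_{R\gamma}+{\rm H.c.}\Big]+\lambda_{ij}\,O_i^\dagger O_j,\tag{3.1}$$

where Greek indices denote colour and $\lambda$ is Hermitian. Lepton number is imposed. We define

$$\kappa^2=|\kappa_u|^2+|\kappa_c|^2,\qquad p_i=\frac{|\kappa_i|^2}{\kappa^2},\qquad J={\rm Im}(\lambda_{uc}\kappa_u\kappa_c^*)=|\lambda_{uc}\kappa_u\kappa_c|\sin\phi.\tag{3.2}$$

The quantity $J$ is invariant under rephasings and odd under the relabelling $u\leftrightarrow c$.

### 3.2 Decays

The total width into $u_isb$ and the conjugate states, and the corresponding decay parameter, are [3]

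$$\Gamma=\frac{\kappa^2M^5}{512\pi^3},\qquad \mathcal K=\frac{\Gamma}{H_M}.\tag{3.3}$$

The loop correction of order $\kappa\lambda$ contains $X$ itself, which cannot be on shell. The decays therefore have no CP asymmetry at this order, even for individual flavours.

### 3.3 Scatterings

The following rates are derived in appendix B. They are expressed through

$$\gamma_0=\frac{\kappa^2M^4T^4}{512\pi^5},\qquad R=z^3K_1+64K_2+320K_4,\qquad R_a=96zK_2(K_1+K_3).\tag{3.4}$$

The reactions $X\to u_isb$, $Xu_i\to\bar s\bar b$, $Xs\to\bar u_i\bar b$, $Xb\to\bar u_i\bar s$ and their conjugates have total rate $p_i\gamma$, where

$$\gamma=\gamma_0R.\tag{3.5}$$

The flavour changing reactions $Xu\to Xc$, $XX\to u\bar c$ and their conjugates have total rate $\gamma_\lambda$. Pair annihilation contributes $-\gamma_a\delta$ to $dn_X/dt$. These rates satisfy

$$0\le\gamma_\lambda\le\gamma_0\frac{|\lambda_{uc}|^2}{\kappa^2}\left(\frac{768K_3}{z}+R_a\right),\qquad\gamma_a=2\gamma_0\frac{{\rm tr}\,\lambda^2}{\kappa^2}R_a.\tag{3.6}$$

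The three states $Xu$, $Xc$ and $\bar s\bar b$ can rescatter into one another on shell. This gives the CP asymmetry

$$W_{CP}\equiv W(Xc\to Xu)-W(X\bar c\to X\bar u)=\frac{1152}{\pi}\,\gamma_0\,\frac{JT^2}{\kappa^2}\,\theta(z)K_4,\qquad1\le\theta\le3.\tag{3.7}$$

Appendix A shows that the source of $u_R$ number is $W_{CP}\,\delta$. The source of $B-L$ is zero, in agreement with ref. [3].

## 4 Boltzmann equations

### 4.1 Differential equations

The excess $\Delta=Y_X-Y_X^{\rm eq}$ obeys

$$\Delta'=Y_0z^2K_1-(1+\alpha)D\Delta,\qquad D=\frac{\mathcal KR}{z^2K_2},\qquad\alpha=\frac{\gamma_a}{\gamma}.\tag{4.1}$$

Hence $\Delta>0$ for $z>z_i$. Equivalently, $\delta'=(1+\delta)K_1/K_2-(1+\alpha)D\delta$. Since

$$DK_2/K_1\ge\mathcal K(z+384/z^2)>13\mathcal K,$$

we have $\delta<1/12$ at all times if $\mathcal K\ge1$. We restrict ourselves to this range, in which the linearisation is justified.

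For $T\sim10^6$–$10^7$ GeV we treat as fast the strong and weak sphalerons and the Yukawa interactions within the second and third generations. The electron Yukawa interaction is negligible [12]. Three charges must then be tracked:

- $Y_{B-L}$;
- $Y_{u-d}$, the $u_R$ asymmetry minus the $d_R$ asymmetry;
- $Y_1$, the asymmetry in $3B_1-B$, where $B_1$ is first generation baryon number.

We rescale chemical potentials by $T^2/6s$. A chiral fermion of multiplicity $g$ then has asymmetry $Y=g\mu$. Let

$$A_i=\mu_i+\mu_s+\mu_b,\qquad A=p_uA_u+p_cA_c,\qquad F=A_u-A_c,\tag{4.2}$$

where the potentials are those of right chiral quarks. Each rate density enters through $6\gamma/(T^3Hz)$, so we define

$$w=\frac{6\mathcal K}{\pi^2}R,\qquad w_\lambda=\frac{\gamma_\lambda}{\gamma}\,w,\qquad G=p_up_cw+w_\lambda.\tag{4.3}$$

The portal creates triples $u_isb$ at the net rate $-p_iw(A_i-\eta A)$ per unit $z$. The term $\eta A$ comes from the helicity asymmetry of $X$. Appendix C shows that

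$$0\le\eta<1,\qquad\eta\le0.9\quad\text{for }z\ge2.\tag{4.4}$$

Only these inequalities are used, so our results also hold for helicity-averaged equations, which have $\eta=0$.

Creating $usb$ leaves $3B_1-B$ unchanged, while creating $csb$ lowers it by one. Using $A_u=A+p_cF$ and $A_c=A-p_uF$, we find

$$
\begin{aligned}
Y_{B-L}'&=-(1-\eta)wA,\\
Y_{u-d}'&=S-GF-p_u(1-\eta)wA-w_Y\zeta,\\
Y_1'&=S-GF+p_c(1-\eta)wA-w_Q(\mu_{Q_1}-\mu_{Q_2}).
\end{aligned}\tag{4.5}
$$

Here $\zeta=\mu_u-\mu_{Q_1}-\mu_H$, with $Q_n$ the quark doublets. The source is $S=(W_{CP}/\gamma)D\Delta$, which we write as

$$S=S_0\,\theta\rho\,\frac{K_1}{U},\qquad S_0=\frac{1152}{\pi}Y_0\frac{JM^2}{\kappa^2},\qquad\rho=\frac{D\Delta}{Y_0z^2K_1},\qquad U=\frac{R}{K_4}.\tag{4.6}$$

The last terms in eq. (4.5) are the slow Yukawa interactions. A quark Yukawa coupling $y$ gives a rate density of about $0.015\,y^2T^4$ at $T\sim10^6$ GeV [13], in the normalisation of ref. [14]. The relevant combinations are $y_u^2+y_d^2$ for $w_Y$ and $|y_sV_{us}|^2+|y_bV_{ub}|^2$ for $w_Q$. We neglect mixing in the $y_d$ interaction itself.

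The running couplings at this scale are $(y_u,y_d,y_s,y_b)\simeq(0.5,\,1.0,\,20,\,1000)\times10^{-5}$ [15]. They give $w_Y\simeq8\ {\rm PeV}/M$ and $w_Q\simeq30w_Y$, which we take to be constant in $z$. We need only

$$w_Y\le\frac{10\ {\rm PeV}}{M},\qquad w_Q\ge2w_Y.\tag{4.7}$$

### 4.2 Chemical potentials

The fast quark Yukawa and strong sphaleron conditions are solved by

$$
\begin{aligned}
\mu_{Q_1}&=\mu_Q+2\nu, &\mu_{u,d}&=\mu_{Q_1}\pm(\mu_H+\zeta),\\
\mu_{Q_2}=\mu_{Q_3}&=\mu_Q-\nu, &\mu_{c,s}=\mu_{t,b}&=\mu_{Q_2}\pm\mu_H.
\end{aligned}
$$

It follows that $Y_B=12\mu_Q$, $Y_1=24\nu$ and $Y_{u-d}=6(\mu_H+\zeta)$.

Each lepton flavour carries $Y_L/3$, and $e_R$ has no asymmetry. Thus $\mu_{\ell_1}=Y_L/6$ and $\mu_{\ell_{2,3}}=Y_L/9+\mu_H/3$. The weak sphaleron condition $9\mu_Q+\sum\mu_\ell=0$ and hypercharge neutrality become

$$Y_L=-\frac{162\mu_Q+12\mu_H}{7},\qquad15\mu_Q+\frac{37}{3}\mu_H+3\zeta-\frac29Y_L=0.$$

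Their solution is

$$\mu_Q=\frac{89Y_{B-L}+36\zeta}{2886},\qquad\mu_H=-\frac{47Y_{B-L}+246\zeta}{962}.$$

Therefore

$$
\begin{aligned}
\zeta&=h\,(Y_{u-d}+\beta Y_{B-L}),\qquad \mu_{Q_1}-\mu_{Q_2}=Y_1/8,\qquad F=\zeta+Y_1/8,\\
A&=aY_{B-L}+(\beta+p_u)\zeta-p_cY_1/8,
\end{aligned}\tag{4.8}
$$

with $a=68/481$, $\beta=141/481$ and $h=481/2148$.

### 4.3 Bounds on the solutions

#### 4.3.1 Sign of the asymmetry

Introduce the variables

$$x_1=-Y_{B-L},\qquad x_2=Y_{u-d}-p_uY_{B-L},\qquad x_3=Y_{u-d}-Y_{B-L}-Y_1.$$

Then $\zeta=h[x_2-(\beta+p_u)x_1]$ and $Y_1=p_cx_1+x_2-x_3$. Equations (4.5) become

$$
\begin{aligned}
x_1'&=(1-\eta)w\,(-c_{11}x_1+c_{12}x_2+p_cx_3/8),\\
x_2'&=S-G\,(c_{22}x_2-c_{12}x_1-x_3/8)-w_Y\zeta,\\
x_3'&=w_Q\,(p_cx_1+x_2-x_3)/8-w_Y\zeta.
\end{aligned}\tag{4.9}
$$

The brackets multiplying $(1-\eta)w$ and $G$ are $A$ and $F$, and

$$c_{11}=a+h(\beta+p_u)^2+\frac{p_c^2}{8},\qquad c_{12}=h(\beta+p_u)-\frac{p_c}{8}=\frac{1499p_u-255}{4296},\qquad c_{22}=h+\frac18.\tag{4.10}$$

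Suppose that $p_u>255/1499\simeq0.170$. Since $w_Q\ge2w_Y\ge8hw_Y$, every off-diagonal coefficient in eq. (4.9) is non-negative.

Such a system, $x'=\mathsf Mx+\sigma$, obeys a standard comparison principle [16]. If $v'\le\mathsf Mv+\sigma$ componentwise and $v\le x$ initially, then $v\le x$ at all later times. The same holds with the inequalities reversed. This is because the propagator is a limit of products of the non-negative matrices $1+\mathsf M\,dz$.

Take $J>0$, so that $S>0$. Comparison with zero gives $x_n\ge0$. The second equation then gives $x_2>0$ for $z>z_i$, and the first gives $x_1>0$. Moreover $x_1'\ge-c_{11}wx_1$, and $w$ is integrable at large $z$, so $x_1(\infty)>0$. Reversing $J$ reverses all asymmetries. With $Y_B=\frac{28}{79}Y_{B-L}$ at late times, we have shown that

$$J\ne0,\quad p_u>\frac{255}{1499}\quad\Longrightarrow\quad Y_B\neq0,\quad{\rm sgn}\,Y_B=-{\rm sgn}\,J.\tag{4.11}$$

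The threshold is exact in the limit $w_Y=w_Q=0$. There $x_3=0$, and the equations are invariant under $(c_{12},x_1)\to(-c_{12},-x_1)$. The asymmetry therefore changes sign at $p_u=255/1499$.

There is also an upper bound. Let $w_*=w_Yw_Q/(w_Y+w_Q)$, and take the constant vector with $A=0$, $w_Y\zeta=w_QY_1/8$ and $F=\sup_z S/(G+w_*)$. Its components are non-negative, and the right-hand sides of eq. (4.9) are non-positive on it. Comparison gives

$$|Y_{B-L}|\le\frac{\beta+p_u}{a}\,\sup_z\frac{|S|}{G+w_*}.\tag{4.12}$$

This vanishes for infinitely fast Yukawa interactions, which is the limit considered in ref. [3].

#### 4.3.2 Size of the asymmetry

Take $M\ge5$ PeV, so that $w_Y\le2$, and choose

$$\mathcal K=1,\qquad p_u=\frac45,\qquad|\lambda_{uc}|^2=\frac{\kappa^2}{2},\qquad{\rm tr}\,\lambda^2\le\frac52\kappa^2.\tag{4.13}$$

Again let $J>0$. Then $(c_{11},c_{12},c_{22})=(0.41396,\,0.21979,\,0.34893)$ and $\beta+p_u=1.0931$. Equations (3.3) and (4.6) give

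$$\kappa M^2=4.72\times10^{-4}\left(\frac{M}{10\ {\rm PeV}}\right)^{1/2},\qquad S_0=1.060\times10^{-4}\sin\phi\left(\frac{M}{10\ {\rm PeV}}\right)^{1/2}.\tag{4.14}$$

Define $z_0$ by $\int_2^{z_0}w\,dz=5$. Appendix D proves that

$$S\ge(G+0.405\,w_Y)F_0\quad\text{on }[z_0,6],\qquad F_0\equiv\frac{0.74\,S_0}{4.0\times10^5},\tag{4.15}$$

and that

$$\int_{z_0}^6w\,dz\ge206,\qquad\int_6^\infty w\,dz\le1.03.\tag{4.16}$$

Since $x_3\ge0$, dropping it from the first two lines of eq. (4.9) can only lower $x_1$ and $x_2$. We apply the comparison principle to this two-variable system in two steps.

**From $z_0$ to 6.** The constant vector with $A=0$ and $F=F_0$ is

$$\bar v=\frac{(c_{12},\,c_{11})}{c_{11}c_{22}-c_{12}^2}\,F_0=(2.286,\,4.306)F_0.$$

It has $\zeta<0.405F_0$. Set

$$v=\bar v-E(z)\,(1,\,1.1),\qquad E=3.92F_0\exp\left(-0.017\int_{z_0}^zw\,dz\right),$$

so that $v(z_0)\le0\le x(z_0)$.

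The vector $(1,1.1)$ has $A=-0.172$, $F=0.164$ and $\zeta>0$. We use $1-\eta\ge0.1$, $G\ge0.16w$ and eq. (4.15). The two right-hand sides evaluated on $v$ are then at least $0.0172\,wE$ and $0.026\,wE$. These exceed the components of $v'=(0.017,\,0.0187)\,wE$. Hence $x\ge v$, and eq. (4.16) gives

$$x_1(6)\ge2.16F_0,\qquad x_2(6)\ge4.1F_0.$$

**After $z=6$.** Take $v=\psi(z)\,(1,\,c_{12}/c_{22})$, with

$$\psi(6)=2.16F_0,\qquad\psi'=-(c_{11}-c_{12}^2/c_{22})\,w\psi=-0.2755\,w\psi.$$

Then $v(6)\le x(6)$. The first differential inequality holds because $\eta\ge0$. The second holds because $v_2'<0$, while $F=0$ and $\zeta<0$ on $v$. Therefore

$$x_1(\infty)\ge2.16F_0\,e^{-0.276\times1.03}>1.62F_0.$$

Multiplying by $28/79$ and inserting eqs. (4.14) and (4.15) proves eq. (1.2).

For $|\sin\phi|=1$ the bound reaches the observed value at $M=6$ PeV and is four times larger at 100 PeV. Since $Y_B$ is proportional to $\sin\phi$, the phase can then be chosen to reproduce eq. (1.1). Above about 100 PeV the strange quark Yukawa interaction is no longer fast, and section 4.2 would have to be modified.

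## 5 Constraints

For $M=10$ PeV, eq. (4.13) gives $\kappa\simeq5\times10^{-18}\ {\rm GeV}^{-2}$ and a lifetime of $5\times10^{-21}$ s. Nucleosynthesis is unaffected. Since $\delta<1/12$, the fermion never dominates the energy density and there is no late entropy dilution.

The estimate of ref. [3] gives a neutron–antineutron oscillation time of order $10^{21}$ s, even before flavour suppression. The experimental limits are of order $10^8$ s.

## 6 UV completions

The colour triplet scalars considered in ref. [3] suffice. Two of them, with

$$\Delta\mathcal L=\sum_{n=1,2}y_{ni}\,\Phi_n^*O_i+g\,\Phi_1\overline{(s_R)^c}\,b_R+{\rm H.c.},$$

give

$$\kappa_i=\frac{g\,y_{1i}}{m_1^2},\qquad\lambda_{ij}=\sum_n\frac{y_{ni}^*y_{nj}}{m_n^2}.$$

The only tree-level four-quark operator conserves every quark flavour and does not affect section 4. The second scalar is needed because $\Phi_1$ alone gives $J=0$.

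As an example, take $g=1$, $\sum_i|y_{1i}|^2=0.01$ and $|y_{2u}|=|y_{2c}|=1$. Adjusting $m_2$ and one phase gives $|\lambda_{uc}|^2=\kappa^2/2$ and $|\sin\phi|=1$, with ${\rm tr}\,\lambda^2\le({\rm tr}\,\lambda)^2\simeq2.3\kappa^2$. At $M=10$ PeV the masses are $m_1\simeq15M$ and $m_2\simeq55M$. The contact description is therefore adequate for $T\le M/2$, the range used in the bound.

## 7 Conclusion

One Majorana fermion is enough for baryogenesis through the neutron portal, and CP violating scatterings are then the only source. Unitarity removes the source of $B-L$ but leaves a source of quark flavour. At PeV temperatures the light quark Yukawa interactions do not erase that flavour before the portal converts it into $B-L$.

Equations (1.2) and (4.11) are inequalities for the Boltzmann equations of section 4. They inherit the usual uncertainties from Maxwell–Boltzmann statistics, kinetic equilibrium and omitted gauge corrections. The mass at which we establish viability is higher than the 100 TeV of the two-fermion examples in ref. [3]. Our bound discards several positive contributions, and we have not determined the smallest viable mass.

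## A Unitarity constraint for two quark flavours

At zero chemical potentials, an initial state containing one $X$ has weight $1+\delta$. By eq. (2.2), the production rate of any charge $N$ vanishes at $\delta=0$. It therefore equals

$$\delta\sum_{\alpha\ni X}\sum_\beta\,[N(\beta)-N(\alpha)]\,W(\alpha\to\beta).\tag{A.1}$$

The $N(\alpha)$ term cancels between $\alpha$ and $\bar\alpha$, again by eq. (2.2).

At order $\kappa^2\lambda$, the reactions in this sum with a CP asymmetry are

$$Xu_i\to Xu_j,\qquad Xu_i\to\bar s\bar b,\qquad Xu_i\to u_iu_jsb\qquad(i\ne j).$$

The last is the interference of a decay with rescattering on a spectator quark. Such terms are required by unitarity when $X$ is unstable [17]. The crossed $2\to2$ reactions, including $XX\to u\bar c$, have spacelike loop momentum and no asymmetry. Terms with more incoming particles belong to the quantum statistical corrections that we omit.

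Every asymmetry is proportional to $J$ and so is odd under $u\leftrightarrow c$. Since $B-L$ is even under this exchange, its source vanishes.

Now let $N$ be $u_R$ number. The state $\bar s\bar b$ has $N=0$. The two $2\to4$ reactions both end with $N=1$ and have opposite asymmetries, so they cancel. Only $Xc\to Xu$ and its conjugate remain, and they give $W_{CP}\,\delta$.

## B Reaction rates and CP violation

Let $p$ and $k$ be the incoming $X$ and quark momenta, and $\xi=\hat s-M^2=2p\cdot k$. With $d\Pi=d^3p/[(2\pi)^32E]$, define

$$[f]=\int d\Pi_p\,d\Pi_k\,e^{-(E_p+E_k)/T}f=\frac{T}{64\pi^4}\int_{M^2}^\infty\frac{d\hat s}{\sqrt{\hat s}}\;\xi\,K_1\!\left(\frac{\sqrt{\hat s}}{T}\right)f.$$

The identity $\int_z^\infty(x^2-z^2)^mK_1(x)\,dx=2^mm!\,z^mK_m(z)$ gives

$$[\xi]=\frac{M^2T^4K_2}{4\pi^4},\qquad[\xi^2]=\frac{3M^3T^5K_3}{2\pi^4},\qquad[\xi^3]=\frac{12M^4T^6K_4}{\pi^4}.\tag{B.1}$$

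All squared amplitudes below are summed over spins and colours.

**Baryon number violation.** The squared amplitude for $Xu_i\to\bar s\bar b$ is $6|\kappa_i|^2\xi\hat s$. Each of the two crossed channels has $6|\kappa_i|^2\hat t(\hat t-M^2)$, with $-\hat t$ uniform on $[0,\xi]$. The final phase space is $1/8\pi$. Including conjugates and decays,

$$\gamma=\frac{M^2TK_1}{\pi^2}\Gamma+\frac{3\kappa^2}{2\pi}\left[2M^2\xi+\tfrac53\xi^2\right]=\gamma_0\left(z^3K_1+384K_2+\frac{1920K_3}{z}\right).\tag{B.2}$$

This is eq. (3.5), because $K_4=K_2+6K_3/z$.

**Flavour change.** The reaction $Xc\to Xu$ has two Majorana contractions, with spinor factors $\mathcal A_s$ and $\mathcal A_u$. For each colour,

$$\sum|\mathcal A_s|^2=\xi^2,\qquad\sum|\mathcal A_u|^2=(\xi+\hat t)^2,\qquad\sum\mathcal A_s\mathcal A_u^*=-M^2\hat t.\tag{B.3}$$

Here $-\hat t$ is uniform on $[0,\xi^2/\hat s]$ and the phase space is $\xi/8\pi\hat s$. With $r=M^2/\hat s$, the angular average of $\sum|\mathcal A_s+\mathcal A_u|^2$ is $\xi^2(2+r)^2/3$. Quarks and antiquarks together give

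$$\frac{|\lambda_{uc}|^2}{4\pi}\left[\xi^2(1-r)(2+r)^2\right]\le\frac{|\lambda_{uc}|^2}{\pi}[\xi^2],$$

which is the first term of the bound in eq. (3.6).

**Annihilation.** By crossing, the angle-averaged squared amplitude for $XX\to u_i\bar u_j$ is $2|\lambda_{ij}|^2\hat s(\hat s-4M^2)$. Let $e$ and $P$ be the energy density and pressure of one spin state of $X$. The thermal integral of $\hat s(\hat s-4M^2)=4(p\cdot p')^2-4M^4$ is

$$e^2+3P^2-(e-3P)^2=6P(e-P).$$

Using $P=M^2T^2K_2/2\pi^2$ and $e-P=M^3T(K_1+K_3)/4\pi^2$, and a factor $1/2$ for identical particles,

$$W(XX\to u_i\bar u_j)=\frac{|\lambda_{ij}|^2}{8\pi}\,6P(e-P)=\frac{\gamma_0R_a}{2}\frac{|\lambda_{ij}|^2}{\kappa^2}.$$

Each event removes two fermions and the initial state has weight $1+2\delta$. Thus $\gamma_a=4\sum_{ij}W$, which completes eq. (3.6).

**CP violation.** Including the $sb$ loop, the amplitude for $Xc\to Xu$ is

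$$\big(\lambda_{uc}+\kappa_u^*\kappa_c\Pi(\hat s)\big)\mathcal A_s+\big(\lambda_{uc}+\kappa_u^*\kappa_c\Pi(\hat u)\big)\mathcal A_u.$$

The optical theorem, with colour factor 2, gives ${\rm Im}\,\Pi(q^2)=\max(q^2,0)/8\pi$. The CP conjugate amplitude has conjugated couplings, so

$$\sum\left(|\mathcal M|^2-|\overline{\mathcal M}|^2\right)=\frac{3J}{2\pi}\Big\{\hat s\,(\xi^2-M^2\hat t)+\max(\hat u,0)\big((\xi+\hat t)^2-M^2\hat t\big)\Big\}.\tag{B.4}$$

The first term contributes $\frac{3J}{16\pi^2}[\xi^3(1+r/2)]$ to $W_{CP}$. After averaging over the spin of $X$, it agrees with the equal-mass limit of the $uX_1\to uX_2$ asymmetry in ref. [3]. The second term in braces is non-negative and no larger than the first. Since $1\le1+r/2\le3/2$, eq. (3.7) follows from eq. (B.1). The lower bound (1.2) uses only the first term.

## C Helicity asymmetry

Helicity asymmetries of Majorana fermions are known to modify washout in leptogenesis [18]. Here an $X$ of helicity $\sigma=\pm1$ is destroyed with $\Delta B=+1$ at a rate $\Gamma_p(1+\sigma\chi_p)/2$, and with $\Delta B=-1$ at a rate $\Gamma_p(1-\sigma\chi_p)/2$. This defines $\chi_p$, with $|\chi_p|<1$.

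Give the two helicities chemical potentials $\sigma\varphi_p$. Let $\langle\cdot\rangle$ be the momentum average with weight $\Gamma_pe^{-E/T}$. Triples $u_isb$ are then created at the rate $-p_iw(A_i-\langle\chi\varphi\rangle)$, and

$$\dot\varphi=-\Gamma_p\,(\varphi-\chi A+L\varphi).$$

The operator $L$ describes the $\lambda$ reactions. Detailed balance makes it symmetric and non-negative. These reactions do not couple $\varphi$ to $F$, because their tree-level rates are symmetric under $u\leftrightarrow c$.

The stationary solution is $\varphi=(1+L)^{-1}\chi A$. Thus

$$\eta=\langle\chi(1+L)^{-1}\chi\rangle,\qquad0\le\eta\le\langle|\chi|\rangle<1.$$

To bound $\langle|\chi|\rangle$, write the scattering integrand of eq. (B.2) as $p\cdot V$, where the explicit $p$ comes from the spinor of $X$. Integrating over final momenta gives

$$V=2\hat s\,k+\tfrac23\big(\hat s\,k+\xi(p+k)\big).$$

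Selecting a helicity replaces the explicit $p$ by $p\mp Mn$, with $n$ the spin vector. Let $u^\mu$ be the plasma velocity. Averaging over $k$ replaces $k^\mu$ by $2Tu^\mu$ and $k^\mu k^\nu$ by $2T^2(4u^\mu u^\nu-g^{\mu\nu})$. The smaller of the two contractions is then

$$\left(\tfrac{16}{3}M^2T+\tfrac{160}{3}T^2E\right)(E-|\mathbf p|)-\tfrac{40}{3}M^2T^2+\tfrac83M^2TE\ \ge\ \tfrac{40}{3}M^2T^2+\tfrac83M^2TE,$$

where we used $E(E-|\mathbf p|)\ge M^2/2$. The partial decay widths do not depend on helicity. Integrating over $p$ gives

$$(1-\eta)R\ge z^3K_1+128K_2+640K_1/z.$$

The right-hand side exceeds $R/10$ if $89.6z^2+448zK_1/K_2\ge768$. The left-hand side of this condition increases with $z$ and equals 852 at $z=2$. This proves eq. (4.4).

## D Estimates used in the lower bound

We use three standard facts. The ratio $K_m/K_n$ increases for $0\le m<n$, the product $z^nK_n$ decreases, and $zK_{n+1}/K_n$ increases. In particular $U$ increases. The only numerical inputs are the following tabulated values.

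| $z$ | $K_1$ | $K_2$ | $K_3$ | $K_4$ | $U$ |
|---|---|---|---|---|---|
| 2 | 0.13987 | 0.25376 | 0.64739 | 2.1959 | 327.9 |
| 3 | 0.040156 | 0.061510 | 0.12217 | 0.30585 | 336.4 |
| 4 | 0.012483 | 0.017401 | 0.029885 | 0.062229 | 350.7 |
| 5 | 0.0040446 | 0.0053089 | 0.0082918 | 0.015259 | 375.4 |
| 6 | 0.0013439 | 0.0016920 | 0.0024719 | 0.0041639 | 415.7 |

**Rates.** Write

$$\frac{R_a}{R}=96\left(1+\frac{K_1}{K_3}\right)(z^2K_2)\,\frac{K_3}{zK_4}\,\frac1U.$$

Bounding each monotonic factor by its value at an endpoint gives $R_a/R\le0.059$ on $[2,3]$ and $R_a/R\le0.033$ on $[3,6]$. Likewise $768K_3/zR\le0.346$ for $z\ge2$. For the couplings (4.13),

$$G\le0.363\,w,\qquad\alpha\le0.295\qquad\text{on }[2,6].\tag{D.1}$$

**Departure from equilibrium.** Equation (4.1) gives

$$\rho'=D\big(1-(1+\alpha)\rho\big)+\rho\,\frac{d}{dz}\ln\frac{z^2R/K_2}{z^5\,(zK_1)}.$$

The function $z^2R/K_2$ increases and $zK_1$ decreases, so the logarithmic derivative is at least $-5/z$. On $[2,6]$ we have $zD\ge320K_4/zK_2\ge131$. It follows that $\rho'\ge D(1-1.334\rho)$.

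Also $D/w=\pi^2/(6z^2K_2)\ge1.6$, so $\int_2^{z_0}D\,dz\ge8$. Since $\rho(2)\ge0$, we obtain $\rho\ge0.74$ on $[z_0,6]$.

**Source.** Equation (D.1) and $w_Y\le2$ give

$$(G+0.405\,w_Y)\frac{U}{K_1}\le0.221\,U^2\frac{K_4}{K_1}+0.81\frac{U}{K_1}.$$

On each unit interval, evaluate $K_4/K_1$ at the left end, and $U$ and the last factor $1/K_1$ at the right end. The four results are $(3.995,\,2.30,\,2.31,\,3.95)\times10^5$, all below $4.0\times10^5$. With $\theta\ge1$ and $\rho\ge0.74$, this proves eq. (4.15).

**Integrals.** The recurrence relations give

$$\int_z^\infty(K_2+K_4)=2K_3,\qquad K_1\le\int_z^\infty K_2\le K_2,\qquad\int_z^\infty x^3K_1(x)\,dx\le z^3K_2+z^2K_3.$$

Writing $R=z^3K_1+320(K_2+K_4)-256K_2$, we find

$$\int_2^6w\,dz\ge\frac{6}{\pi^2}\Big(640\big(K_3(2)-K_3(6)\big)-256K_2(2)\Big)>211,$$

$$\int_6^\infty w\,dz\le\frac{6}{\pi^2}\Big(676K_3(6)+216K_2(6)-256K_1(6)\Big)<1.03.$$

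These give eq. (4.16).
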